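\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pone}{\#\mathsf{P}_1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{A dichotomy for the enumeration of $H$-colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every graph $H$, the complexity of counting labeled $H$-colorable graphs with $n$ vertices and $m$ edges. If $H$ is bipartite or has a loop, classical formulas give these numbers in polynomial time. For every other $H$ we prove that the problem is hard for Valiant's class $\Pone$, and that it has a polynomial-time solution if and only if every problem in that class has one. In particular, unless $\mathsf{EXP}=\mathsf{NEXP}$, the enumeration of bipartite graphs and bipartite blocks by vertices and edges has no polynomial-time analogue for $k$-colorable graphs with $k\ge3$. We first use congruences arising from $p$-groups to recover, from the plain counts, the numbers of colorable graphs with marked vertices and prescribed matchings. We then construct tree-shaped gadgets for every nonbipartite $H$ and use them to count tilings of a torus.
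\end{abstract}

\section{Introduction}

An \emph{$H$-coloring} of a graph $G$ is a map from the vertices of $G$ to those of $H$ that sends edges to edges, and $G$ is \emph{$H$-colorable} if it has one. Taking $H=K_k$ gives the $k$-colorable graphs. Let $c_H(n,m)$ be the number of $H$-colorable graphs on $[n]=\{1,\dots,n\}$ with $m$ edges. For $H=K_2$ we are counting bipartite graphs, and the answer is classical:
\begin{equation}\label{eq:bip}
\sum_{n,m}c_{K_2}(n,m)\,y^m\frac{x^n}{n!}
=\biggl(\,\sum_{i,j\ge0}(1+y)^{ij}\frac{x^{i+j}}{i!\,j!}\biggr)^{1/2}.
\end{equation}
The inner series counts graphs together with a $2$-coloring, and the square root removes the factor $2$ contributed by each component. Harary and Robinson \cite{HR} built on this to count labeled bipartite blocks. Gainer-Dewar and Gessel \cite{GG}, whose paper is our starting point, carried the argument over to cycle indices and so counted unlabeled bipartite blocks.

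With more colors, half of the argument survives: Read \cite{Read} counted graphs together with a $k$-coloring for every $k$. The other half fails, because the number of colorings of a connected graph is no longer constant. Enumeration by chromatic number is among the unsolved problems of Harary and Palmer \cite[Chapter 10]{HP}, and Finch \cite{Finch} asks whether the $k$-colorable graphs have a counting formula. Asymptotic results are known \cite{PS}, and there are polynomial-time algorithms if the graphs are also required to be chordal \cite{HLV} or of bounded treewidth \cite{Zou}. But the exact totals recorded for $k=3$ come from exhaustive generation and stop at $n=12$ \cite[A084279]{OEIS}.

To rule out a formula one must say what a formula is. Following Wilf \cite{Wilf} (see also Pak \cite{Pak}), we ask for an algorithm that runs in time polynomial in $n$, as \eqref{eq:bip} does. The matching complexity class is Valiant's $\Pone$ \cite{Val}. It consists of the functions $f$ for which some nondeterministic polynomial-time machine has exactly $f(n)$ accepting computations on the input $1^n$. It contains the labeled counting sequence of every class of graphs that can be recognized in polynomial time. If all of its functions were computable in polynomial time, then every unary language in $\mathsf{NP}$ would be in $\mathsf{P}$, and so $\mathsf{EXP}=\mathsf{NEXP}$ \cite{Book}.

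Our main result, Theorem~\ref{thm:main}, is that \emph{$c_H(n,m)$ is computable in polynomial time if $H$ is bipartite or has a loop, and is $\Pone$-hard for every other $H$}. The dividing line is the one found by Hell and Ne\v set\v ril \cite{HN} for deciding whether a given graph is $H$-colorable. Their theorem does not imply ours, since in our problem no graph is given. Corollary~\ref{cor:blocks} deduces hardness for graphs of chromatic number exactly $k$ and for $k$-colorable blocks, for every $k\ge3$.

The closest earlier results are the $\Pone$-hard problems of Valiant \cite{Val}, Beame, Van den Broeck, Gribkoff, and Suciu \cite{BVGS}, T\'oth et al.\ \cite{Toth}, and Ku\v zelka \cite{Kuz26}. They count structures whose specification is designed to describe a Turing machine. For $3$-colorable graphs we have no freedom in the specification, and only the two numbers $n$ and $m$ to work with.

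There are accordingly two difficulties. The first is to extract any finer information from $c_H$. In Section~\ref{s:marked} we show that its residues, at suitable $n$ and $m$, count colorable graphs whose vertices carry marks and in which specified sets of vertices are joined by perfect matchings. The second is that such conditions cannot force a short cycle. They do not distinguish many disjoint copies of a gadget from a covering of that gadget, so only gadgets that are trees are of any use. In Section~\ref{s:enum} we construct such gadgets for every nonbipartite $H$, and use them to make colorability itself detect the short cycles of a grid.

Our proof uses the number of edges in an essential way. It does not settle the complexity of the totals $\sum_m c_H(n,m)$, and it does not address unlabeled graphs.

\section{Congruences and marked graphs}\label{s:marked}

\subsection{Introduction}

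All graphs are finite. The graph $H$ is nonempty and may have loops; the graphs we count are simple. Arguments of counting functions are written in unary and values in binary. We say that $f$ \emph{reduces} to $g$ if $f$ can be computed in polynomial time by an algorithm that may ask for values of $g$. A function is \emph{$\Pone$-hard} if every function in $\Pone$ reduces to it. The graph $H$ and all sets of marks or tiles are fixed, so the degrees of our polynomial bounds may depend on them.

A loopless graph $H$ is a \emph{core} if every $H$-coloring of $H$ is an automorphism. Any loopless $H$ has an induced subgraph that is a core and has the same colorable graphs, namely a smallest induced subgraph by which $H$ can be colored. We use two properties of a core $H$.
\begin{itemize}
\item[(C1)] If $G$ contains a copy of $H$, then any $H$-coloring of $G$ can be composed with an automorphism so that it becomes the identity on that copy. We then call it \emph{normalized}.
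\item[(C2)] If $u$ is adjacent to every neighbor of $v$, then $u=v$. Otherwise, sending $v$ to $u$ and fixing all other vertices would be an $H$-coloring of $H$ that is not a bijection.
\end{itemize}

We will compute numbers of graphs on $N\ge1$ given vertices from their residues. Call a prime $p$ \emph{admissible} if $p>2N^2$. The first $N^2$ admissible primes are bounded by a polynomial in $N$, and their product exceeds $2^{N^2}$. By the Chinese remainder theorem it is therefore enough to find such a number modulo each admissible $p$ in time polynomial in $N$ and $p$.

\subsection{Invariant graphs}

If a $p$-group acts on a finite set, the size of the set is congruent modulo $p$ to the number of fixed points. This is a familiar source of congruences for labeled structures \cite{RS,BS}.

Let $p$ be an odd prime. A \emph{blob} of size $q=p^s$ is a copy of $\F_p^s$, with coordinates numbered $0,\dots,s-1$. The maps that add to each coordinate an arbitrary function of the higher coordinates form a transitive $p$-group of permutations of the blob. Two ordered pairs of distinct points lie in the same orbit exactly when they have the same highest coordinate $j$ at which the points differ, and the same difference there.

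An invariant graph on the blob is thus given by sets $\Delta_j=-\Delta_j\subseteq\F_p\setminus\{0\}$ of differences, for $0\le j<s$. Write $|\Delta_j|=2d_j$, and call level $j$ \emph{active} if $d_j>0$. The graph is regular of degree $\sum_j2d_jp^j$, so its number of edges is
\begin{equation}\label{eq:inner}
q\sum_j d_jp^j,\qquad\text{where } 0\le d_j\le\frac{p-1}{2}.
\end{equation}
An active level gives a cycle of odd length $p$. Moreover, $r$ active levels give a clique on $r+1$ vertices: take $0$ and, for each active $j$, one vector whose only nonzero coordinate is the $j$th and lies in $\Delta_j$.

Now partition $[n]$ into blobs, allowing blobs of size $1$, and let the direct product of their groups act. Call a graph on $[n]$ \emph{invariant} if it is fixed by this action. This means that it is invariant on each blob, and that any two blobs have either no edges between them or all possible edges. In the second case we say that they are \emph{joined}. The fixed-point congruence gives the following.

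\begin{lemma}\label{lem:fix}
For any partition of $[n]$ into blobs, $c_H(n,m)$ is congruent modulo $p$ to the number of invariant $H$-colorable graphs with $m$ edges.
\end{lemma}

If the blobs have very different sizes, the digits of $m$ in base $p$ record which blobs are joined. The obstacle is that edges inside blobs contribute to the same digits. We deal with this in two steps.

\subsection{Locally bipartite graphs}\label{ss:local}

Call a loopless graph \emph{locally bipartite} if the neighbors of each vertex induce a bipartite graph. Our first step replaces $H$ by a graph of this kind.

Let $H$ be a nonbipartite core with $h$ vertices. Choose a maximal set $A$ of vertices, possibly empty, whose common neighbors induce a nonbipartite graph $H'$. By maximality, $H'$ is locally bipartite. We will find $c_{H'}(N,e)$, for $e\le\binom N2$, modulo an admissible prime $p$.

Take $N$ single vertices and $h^3$ blobs $B_1,B_2,\dots$ of sizes $q_i=p^{2^i}$. Let $n$ be the total number of vertices. Divide these $h^3$ blobs into $h$ groups of $h^2$ consecutive blobs, one group lying \emph{over} each vertex of $H$. Given a graph $G$ on the single vertices, form $\widehat G$ by joining any two blobs that lie over adjacent vertices of $H$, and joining each blob over a vertex of $A$ to all the single vertices. No edges are placed inside blobs. By (C1), $\widehat G$ is $H$-colorable if and only if $G$ is $H'$-colorable. Let $m$ be the number of edges of $\widehat G$ when $G$ has $e$ edges. We claim that every invariant $H$-colorable graph with $m$ edges has the form $\widehat G$ for such a $G$.

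In an invariant graph, let $\ell_i$ be the number of vertices joined to $B_i$ that are single or lie in smaller blobs, plus the sum $\sum_jd_jp^j$ belonging to $B_i$. The digits of $\ell_i$ in base $p$ are as follows.
\begin{itemize}
\item Digit $0$ is $d_0$ plus the number of single vertices joined to $B_i$.
\item For $1\le k<i$, digit $2^k$ is $d_{2^k}+1$ if $B_k$ is joined to $B_i$, and $d_{2^k}$ if it is not.
\item Every other digit $j$ is $d_j$.
\end{itemize}
There are no carries, since $N+(p-1)/2<p$. In particular $\ell_i<q_i$. By \eqref{eq:inner} the graph has $e'+\sum_iq_i\ell_i$ edges, where $e'<q_1$ counts the edges among single vertices. As $q_{i+1}=q_i^2$, this total determines $e'$ and every $\ell_i$. So an invariant graph with $m$ edges has $e'=e$, and its numbers $\ell_i$ have the same digits as those of $\widehat G$.

Say that $B_i$ \emph{misses} a smaller blob $B_k$ if they are joined in $\widehat G$ but not in our graph. This forces level $2^k$ of $B_i$ to be active. Suppose now that our graph is $H$-colorable. It has no clique on $h+1$ vertices, so each blob has at most $h-1$ active levels and misses at most $h-1$ blobs.

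Assume that some blob has an active level. Let $B$ be the largest such blob, and let it lie over $v$. Going through the groups from largest to smallest, choose one blob in each that is missed neither by $B$ nor by an earlier choice. This is possible because at most $h(h-1)<h^2$ blobs are excluded. Taking one vertex from each chosen blob gives a copy of $H$. Also, $B$ is joined to the chosen blob over each neighbor of $v$: it does not miss that blob if the blob is smaller, and blobs larger than $B$ miss nothing. By (C2), a normalized coloring gives every vertex of $B$ the color $v$. This is impossible, since $B$ contains an edge.

Hence no level is active, and the digits show that our graph is some $\widehat G$. This proves the claim, and Lemma~\ref{lem:fix} gives
\begin{equation}\label{eq:link}
c_H(n,m)\equiv c_{H'}(N,e)\pmod p.
\end{equation}
Since $h$ is fixed, $n$ is polynomial in $N$ and $p$. We have proved the following.

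\begin{theorem}\label{thm:link}
For every nonbipartite core $H$ there is a nonbipartite, locally bipartite graph $H'$ such that $c_{H'}$ reduces to $c_H$.
\end{theorem}

\subsection{Marked graphs}

Fix a set $\{1,\dots,t\}$ of \emph{marks}. A \emph{marked graph} is a graph with a mark on each vertex. Marks place no restriction on its colorings. Its \emph{profile} is the pair $(\mathbf a,\mathbf e)$, where $a_i$ is the number of vertices with mark $i$, and $e_{ij}$, for $i\le j$, is the number of edges whose ends have marks $i$ and $j$. Let $V(\mathbf a)$ be a fixed set of $N=\sum_ia_i$ vertices, $a_i$ of which have mark $i$. Let $c_H(\mathbf a,\mathbf e)$ be the number of $H$-colorable graphs on $V(\mathbf a)$ with profile $(\mathbf a,\mathbf e)$.

Suppose that $H$ is locally bipartite. Take an admissible prime $p$, and replace each vertex with mark $i$ by a blob of size $q_i=p^{2^i}$. Put
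\[
n(\mathbf a)=\sum_ia_iq_i,\qquad
C_n(y)=\sum_mc_H(n,m)\,y^m,\qquad
F_{\mathbf a}(y)=\sum_{\mathbf e}c_H(\mathbf a,\mathbf e)\,y^{\sum_{i\le j}e_{ij}q_iq_j}.
\]

In an invariant $H$-colorable graph, a blob containing an edge contains an odd cycle. It cannot be joined to another vertex, since the cycle would then be colored from a bipartite neighborhood in $H$. Such a blob is therefore cut off from the rest of the graph and can be colored separately. By Lemma~\ref{lem:fix}, applied to a single blob, its possible graphs have generating polynomial congruent to $C_{q_i}(y)-1$.

The other blobs are independent sets, and replacing a vertex by an independent set does not affect $H$-colorability. If $b_i$ of them have size $q_i$, they contribute $F_{\mathbf b}(y)$. Thus, modulo $p$,
\begin{equation}\label{eq:blobs}
C_{n(\mathbf a)}(y)\equiv\sum_{\mathbf b\le\mathbf a}F_{\mathbf b}(y)\prod_i\binom{a_i}{b_i}\bigl(C_{q_i}(y)-1\bigr)^{a_i-b_i},
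\end{equation}
and binomial inversion gives
\[
F_{\mathbf a}(y)\equiv\sum_{\mathbf b\le\mathbf a}C_{n(\mathbf b)}(y)\prod_i\binom{a_i}{b_i}\bigl(1-C_{q_i}(y)\bigr)^{a_i-b_i}.
\]
The right side has polynomially many terms, each of polynomial degree. The products $q_iq_j=p^{2^i+2^j}$ with $i\le j$ are distinct powers of $p$, and $e_{ij}<p$. So different profiles give different exponents in $F_{\mathbf a}(y)$, and we can read off $c_H(\mathbf a,\mathbf e)$ modulo $p$.

\begin{theorem}\label{thm:marks}
If $H$ is locally bipartite, then for any fixed set of marks the function $c_H(\mathbf a,\mathbf e)$ reduces to $c_H(n,m)$.
\end{theorem}

\subsection{Local families}

A \emph{demand} is a pair $(A,B)$ of sets of marks. A marked graph \emph{meets} it if every vertex with a mark in $A$ has a neighbor with a mark in $B$.

\begin{definition}
A family of marked graphs is \emph{local} if it is specified by a fixed finite set of demands together with a condition on the profile. The condition may depend on the input, but must be testable in polynomial time.
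\end{definition}

In a local family we can prescribe how often marks occur, and can require two marks to span no edges or all possible edges. For disjoint sets of marks $A$ and $B$, we can also require the edges between their vertices to form a perfect matching. To do so we impose the demands $(A,B)$ and $(B,A)$, and ask that the two numbers of vertices and the number of edges between them be equal.

We count local families by a sieve, which is the method of \cite{VMD,Kuz21} in the language of graphs. Fix a profile and work on $V(\mathbf a)$. For each demand $(A,B)$ and each vertex $v$ with a mark in $A$, consider the event that $v$ has no neighbor with a mark in $B$. Apply inclusion--exclusion to these events.

A set of events assigns a set of demands to each vertex; append that set to the vertex's mark. The number of possible refined marks is still fixed. All the chosen events occur exactly when certain pairs of refined marks span no edges. The number of $H$-colorable graphs in which they occur is therefore a sum of polynomially many values of the function in Theorem~\ref{thm:marks}, taken for the refined marks. This number and its sign depend only on how often each refined mark is used, and the sets of events with given frequencies are counted by a product of multinomial coefficients. So the sieve has polynomially many distinct terms.

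Multiplying by $N!/\prod_ia_i!$ and summing over the permitted profiles counts the $H$-colorable members of the family on $[N]$. The same calculation counts all of its members, since without a coloring condition the number of graphs on $V(\mathbf a)$ with a given profile is a product of binomial coefficients. Subtracting, we obtain the form we need.

\begin{theorem}\label{thm:family}
If $H$ is locally bipartite, then counting the members of a local family on $[N]$ that are not $H$-colorable reduces to $c_H$.
\end{theorem}

\section{The enumeration of $H$-colorable graphs}\label{s:enum}

\subsection{Introduction}

Perfect matchings can describe two permutations of a set, and marks can place tiles on its elements. If the permutations commute, we have tilings of tori, which can encode any computation. We will build a Boolean formula whose satisfiability tests commutation, and then turn the formula into a graph in a way that produces a local family.

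\subsection{Frames}

A \emph{tile} has a label on each of its four sides and a \emph{position} in $(\Z/4)^2$. One tile \emph{fits} to the east of another if the touching labels agree and its position is greater by $(1,0)$. Fitting to the north is defined in the same way, with $(0,1)$. Fix a finite set $\Sigma$ of tiles.

\begin{definition}
A \emph{frame} on a finite set $X$ of \emph{cells} consists of a map $\tau\colon X\to\Sigma$ and permutations $\alpha,\beta$ of $X$ such that, for every $x$, the tile $\tau(\alpha x)$ fits to the east of $\tau(x)$ and $\tau(\beta x)$ fits to the north of it. The frame is \emph{flat} if $\alpha\beta=\beta\alpha$. Its \emph{content} $\nu$ records how often each tile is used.
\end{definition}

Let $\varphi(\nu)$ be the number of flat frames of content $\nu$ on $[K]$, where $K=|\nu|$ is the total number of cells. We show that $\Sigma$ can be chosen so that a given $f\in\Pone$ reduces to $\varphi$. The simulation of machines by tiles is standard \cite{vEB}, and a counting version is used in \cite{Toth}.

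We may take $f(n)$ to be the number of accepting computations of a one-tape machine that halts within $T(n)$ steps, for a polynomial $T$. The tape starts as ${\triangleright}1^n$ followed by blanks $\square$. The head starts on $\triangleright$ in state $a_0$, moves at every step, and never passes to the left of $\triangleright$. The accepting state $a_*$ has no transitions. In the following table $\gamma$ ranges over tape symbols and $a'$ over states, and $\xi$ is any label of the form $\gamma$ or $(a_*,\gamma)$.
\[
\begin{array}{l|cccc}
&\text{west}&\text{east}&\text{south}&\text{north}\\\hline
\text{copy}&-&-&\gamma&\gamma\\
\text{transition }(a,\gamma)\to(a',\gamma',\text{right})&-&(a',\rightarrow)&(a,\gamma)&\gamma'\\
\text{transition }(a,\gamma)\to(a',\gamma',\text{left})&(a',\leftarrow)&-&(a,\gamma)&\gamma'\\
\text{arrival}&(a',\rightarrow)&-&\gamma&(a',\gamma)\\
\text{arrival}&-&(a',\leftarrow)&\gamma&(a',\gamma)\\
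\text{idle}&-&-&(a_*,\gamma)&(a_*,\gamma)\\
\text{wall}&-&-&\|&\|\\
\text{corner}&f_2&f_0&\|&\|\\
\text{floor}&f_0&f_1&\xi&(a_0,\triangleright)\\
\text{floor (input)}&f_1&f_1&\xi&1\\
\text{floor}&f_1\text{ or }f_2&f_2&\xi&\square
\end{array}
\]
The corner has position $(0,0)$, and every other tile is taken in all sixteen positions.

Consider a flat frame with exactly one corner cell $o$ that is \emph{connected}, meaning that $\alpha$ and $\beta$ generate a transitive group. This group is abelian, so every $\alpha$-cycle meets every $\beta$-cycle. An $\alpha$-cycle consists wholly of floor and corner tiles or contains none, and the same holds for $\beta$-cycles with wall and corner tiles. A floor cycle and a wall cycle can meet only in a corner. Hence there is just one of each, and they meet only at $o$. If both have length $\lambda$, the map $(i,j)\mapsto\alpha^i\beta^jo$ identifies the frame with a tiling of $(\Z/\lambda)^2$. The frame has no nontrivial automorphism, since an automorphism must fix $o$.

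Let $\lambda$ be the least multiple of $4$ with $\lambda\ge T(n)+n+3$, and require exactly $n$ input tiles. The north side of the floor then spells the initial configuration. Each later row performs one step of the machine, or idles if the machine has accepted. The last row fits under the floor exactly when the machine has accepted, and then it determines the labels $\xi$. So these tilings correspond bijectively to accepting computations.

A flat frame is a set of connected flat frames. By the exponential formula, $f(n)$ is therefore the sum of the coefficients of
\[
\log\sum_\nu\varphi(\nu)\frac{\mathbf z^\nu}{|\nu|!}
\]
over the contents with $\lambda^2$ cells, one corner, $\lambda-1$ wall tiles, and $\lambda-1$ floor tiles, of which $n$ are input tiles. The number of variables is fixed, so the logarithm can be expanded to degree $\lambda^2$ in polynomial time.

\begin{theorem}\label{thm:tiles}
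For every $f\in\Pone$ there is a set of tiles for which $f$ reduces to $\varphi$.
\end{theorem}

\subsection{Testing a frame for flatness}\label{ss:test}

In a frame with $K>0$ cells, the sets $X_g$ of cells in position $g$ all have the same size $M=K/16$. The \emph{edges} of the frame are the horizontal pairs $(x,\alpha x)$ and the vertical pairs $(x,\beta x)$. They fall into $32$ \emph{classes} according to their direction and the position of $x$.

Call a cell \emph{even} if both coordinates of its position are even. A \emph{square} is a triple $Q=(x,\epsilon,\delta)$, where $x$ is an even cell and $\epsilon,\delta=\pm1$. There are $K$ squares. The \emph{walk} of $Q$ is
\[
x_0=x,\quad x_1=\alpha^\epsilon x_0,\quad x_2=\beta^\delta x_1,\quad x_3=\alpha^{-\epsilon}x_2,\quad x_4=\beta^{-\delta}x_3.
\]
We call $Q$ \emph{closed} if $x_4=x_0$, and \emph{open} otherwise.

A frame is flat exactly when walking around each unit square of positions gives the identity permutation. Changing the starting corner conjugates that permutation, and changing the direction inverts it. Each unit square has one even corner, so the frame is flat if and only if all of its squares are closed.

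Let $J$ be a set of squares, and let $\pi$ be a permutation of $J\cup\{*\}$, where $*$ is a new symbol. We define a formula $\Phi$ depending on the frame, $J$, and $\pi$. It has a variable $v_x$ for each cell, variables $d_Q$ and $t_Q$ for each square, and a variable $\sigma_E$ for each class $E$. The symbol $t_*$ stands for the constant false. The clauses are as follows.
\begin{itemize}
\item[(E)] For each edge $(x,y)$, of class $E$, the clause $\neg\sigma_E\vee[x]\vee[y]$. Here $[z]$ means $v_z$ if the edge is horizontal and $z$ is not even, and means $\neg v_z$ otherwise.
\item[(D)] For each square $Q=(x,\epsilon,\delta)$, the clause $\neg d_Q\vee v_x$, and the clause $\neg d_Q\vee\sigma_E$ for each of the four classes $E$ on its walk.
\item[(T)] The clause $t_{\pi(*)}$; for each $Q\in J$, the clause $\neg t_Q\vee d_Q\vee t_{\pi(Q)}$; and for each $Q\notin J$, the clause $\neg t_Q\vee d_Q$.
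\end{itemize}
When the variables $\sigma_E$ of its four classes are true, the clauses (E) along a walk become
\begin{equation}\label{eq:walk}
\neg v_{x_0}\vee v_{x_1},\qquad\neg v_{x_1}\vee\neg v_{x_2},\qquad v_{x_2}\vee v_{x_3},\qquad\neg v_{x_3}\vee\neg v_{x_4}.
\end{equation}

Suppose that $\Phi$ is satisfied. Since $t_{\pi(*)}$ is true and $t_*$ is false, some square $Q$ on the cycle of $\pi$ through $*$ has $t_Q$ true and $t_{\pi(Q)}$ false. Then $d_Q$ is true, so $v_{x_0}$ is true and \eqref{eq:walk} holds along the walk of $Q$. This makes $v_{x_4}$ false, so $Q$ is open.

Conversely, let $Q=(x,\epsilon,\delta)$ be an open square on that cycle, with $x\in X_g$. Among the variables $d$, make only $d_Q$ true. Among the variables $t$, make true only those of the squares from $\pi(*)$ to $Q$ along the cycle. Make $\sigma_E$ true only for the four classes on the walk of $Q$. The edges of these classes form $M$ walks, one starting at each cell of $X_g$, with disjoint interiors. On $X_g$ make only $v_x$ true. Give $(v_{x_1},v_{x_2},v_{x_3})$ the values (true, false, true) on the walk of $Q$, and (false, true, false) on the other walks. Since $Q$ is open, \eqref{eq:walk} holds on every walk, and $\Phi$ is satisfied.

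Thus $\Phi$ is unsatisfiable exactly when every square on the cycle through $*$ is closed. Let $\psi_j(\nu)$ be the number of triples consisting of a frame on $[K]$ of content $\nu$, a set $J$ of size $j$, and a permutation $\pi$, for which $\Phi$ is unsatisfiable. Classify them by the number $i$ of squares on the cycle through $*$. A frame with $c$ closed squares contributes
\[
\sum_{i=0}^jc(c-1)\cdots(c-i+1)\binom{K-i}{j-i}(j-i)!.
\]
For $i<K$, the $i$th term is the same for $j=K$ as for $j=K-1$. The remaining term, with $i=j=K$, is $K!$ if $c=K$ and $0$ otherwise.

\begin{theorem}\label{thm:flat}
For every content $\nu$ with $K=|\nu|>0$,
\[
K!\,\varphi(\nu)=\psi_K(\nu)-\psi_{K-1}(\nu).
\]
\end{theorem}

\subsection{Tree gadgets}\label{ss:gadgets}

Let $H$ be a nonbipartite core. The graphs we build will contain one copy of $H$, called the \emph{palette}, and their colorings will be normalized on it. We need to express clauses by gadgets that are trees apart from their edges to the palette.

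The first two steps below, passing to a smallest subset and taking an odd power, come from the proofs of the Hell--Ne\v set\v ril theorem in \cite{HN,Bul}. Those proofs go on to use gadgets containing cycles, so from that point we need a different argument. Definitions by trees also play a part in \cite{BBKMP}, and clause gadgets made of paths are familiar from list coloring \cite{FHH}.

\subsubsection{Lists and path relations}

The \emph{lists} are the members of the smallest family of subsets of $V(H)$ that contains $V(H)$ and all singletons, and is closed under intersection and under passing from a set to the set of all its neighbors. Each list is the set of possible colors of the root of some tree with edges to the palette. Indeed, by (C2) we obtain $\{v\}$ by joining the root to the neighbors of $v$ in the palette. We obtain an intersection by identifying two roots, and a set of neighbors by attaching a new root to the old one.

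Given lists $A_0,\dots,A_r$ with $r\ge1$, the pairs $(w_0,w_r)$ of ends of the walks $w_0\cdots w_r$ in $H$ with $w_i\in A_i$ form a \emph{path relation}. Compositions of path relations and their restrictions to lists are path relations, and the image of a list under a path relation is a list.

Consider pairs $(U,R)$ in which $U$ is a list and $R\subseteq U\times U$ is a path relation that forms a symmetric, loopless, nonbipartite graph on $U$. The graph $H$ itself is an example. Choose a pair with $|U|$ as small as possible. If the shortest odd cycle of $R$ has length $g$, replace $R$ by its $(g-2)$-fold composition. The new relation is still symmetric and loopless, and three consecutive vertices of that cycle form a triangle in it.

Until Lemma~\ref{lem:triad}, lists are subsets of $U$, all graph-theoretic terms refer to $R$, and $\Gamma(S)$ is the set of $R$-neighbors of $S$. By minimality, every list other than $U$ is bipartite. In particular, if $S$ is a nonempty independent list, then $\Gamma(S)$ is disjoint from $S$ and is therefore bipartite.

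For a bipartite list $Y$ and a list $T\subseteq Y$, let $Y\langle T\rangle$ be the list of ends of walks of length $2|U|$ that start in $T$ and stay in $Y$. If $x$ is not isolated in $Y$, then $Y\langle x\rangle$ is the side containing $x$ of the component of $x$ in $Y$.

\subsubsection{Three color classes}

Fix a vertex $u_1$ of a triangle. Let $Z$ be a minimal list that lies in $\Gamma(u_1)$ and contains an edge. Thus every list properly contained in $Z$ is independent. Also $Z=Z\cap\Gamma(Z)$, so $Z$ has no isolated vertex. Let $D$ be maximal among the independent lists contained in $Z$, and put $D'=Z\cap\Gamma(D)$. Then $D$ is nonempty and each of its vertices has a neighbor in $D'$. Since $D'$ is disjoint from $D$, it is independent. Choose adjacent vertices $u_0\in D'$ and $u_2\in D$, so that $u_0,u_1,u_2$ form a triangle.

Call $(S_0,S_1,S_2)$ a \emph{triad} if the $S_i$ are nonempty independent lists, $S_j\subseteq\Gamma(S_i)$ whenever $i\ne j$, and both $S_0\cup S_1$ and $S_1\cup S_2$ are connected. The triple $(D',\{u_1\},D)$ is a triad. Enlarge it to a triad $(S_0,S_1,S_2)$ that is maximal under componentwise inclusion.

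Let $\{i,j\}=\{0,2\}$. The connected set $S_1\cup S_j$ lies in one component of the bipartite list $\Gamma(S_i)$. The two sides of that component are independent lists $S_1'\supseteq S_1$ and $S_j'\supseteq S_j$. Replacing $S_1,S_j$ by $S_1',S_j'$ gives another triad. Indeed, the required inclusions still hold, $S_1'\cup S_j'$ is connected, and $S_i\cup S_1'$ is connected because each vertex of $S_1'$ has a neighbor in $S_i$. By maximality,
\begin{equation}\label{eq:sides}
\text{for $i=0$ and $i=2$, the sets $S_1$ and $S_{2-i}$ are the two sides of a component of $\Gamma(S_i)$.}
\end{equation}
A vertex of $\Gamma(S_i)$ adjacent to one side of this component belongs to the other side. Every pair of indices contains $0$ or $2$, so $\Gamma(S_i)\cap\Gamma(S_j)=S_k$ whenever $\{i,j,k\}=\{0,1,2\}$.

It remains to find a list whose members can serve as truth values. Put $Y=\Gamma(S_2)$ and
\[
L=\bigcap_{d\in D}Y\langle\Gamma(d)\rangle.
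\]
This is the list of those $x\in Y$ for which every vertex of $D$ has a neighbor in $Y\langle x\rangle$. It contains $u_0$ and $u_1$, because \eqref{eq:sides} gives $Y\langle u_0\rangle=S_0\supseteq D'$ and $Y\langle u_1\rangle=S_1$.

Let $x\in L$. Then $x\in Y\langle x\rangle$, and the list $Z\cap\Gamma(Y\langle x\rangle)$ contains $D$. If this list is independent, it equals $D$ by the maximality of $D$, and so $Z\cap\Gamma(x)\subseteq D\subseteq S_2$. Otherwise it equals $Z$ and contains $u_0$. In that case $Y\langle x\rangle$ meets $\Gamma(S_0)\cap\Gamma(S_2)=S_1$, and \eqref{eq:sides} shows that $x\in S_1$. We collect what we have found.

\begin{lemma}\label{lem:triad}
For every nonbipartite core $H$ there are a symmetric loopless path relation $R$ on a list $U$, lists $S_0,S_1,S_2,L,Z\subseteq U$, and a triangle $u_0,u_1,u_2$ of $R$ such that:
\begin{itemize}
\item[(a)] each $S_i$ is independent and contains $u_i$;
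\item[(b)] $\Gamma(S_i)\cap\Gamma(S_j)=S_k$ whenever $\{i,j,k\}=\{0,1,2\}$;
\item[(c)] $u_0,u_1\in L$ and $u_0,u_2\in Z$;
\item[(d)] $Z\cap\Gamma(x)\subseteq S_2$ for every $x\in L\setminus S_1$.
\end{itemize}
\end{lemma}

\subsubsection{Clauses}

Let $\Phi$ be a conjunction of clauses with at most three literals each. Pad the clauses to length three with the constant false. We first draw a \emph{sketch}, which is a graph whose vertices have lists and whose edges stand for the relation $R$.

Each variable is represented by two adjacent vertices with list $L$, one for each of its literals. A false constant is represented by a vertex with list $\{u_0\}$. Each clause has a \emph{center}, with list $U$, and three \emph{legs}. Leg $j$ is a path from the vertex of the $j$th literal to the center through $j$ new vertices. Their lists, in order, are the first $j$ of
\[
Z,\qquad\Gamma(S_0),\qquad\Gamma(S_2).
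\]

Suppose that the sketch is colored from its lists so that every edge satisfies $R$. If the $j$th literal of a clause has a color outside $S_1$, then by (d) and (b) the new vertices on its leg have colors in the first $j$ of $S_2,S_1,S_0$. Were this so for all three literals, the center would have a color in
\[
\Gamma(S_2)\cap\Gamma(S_1)\cap\Gamma(S_0)=S_0\cap\Gamma(S_0)=\varnothing.
\]
So every clause has a literal with a color in $S_1$. It is not a false constant, since $u_0\notin S_1$. As $S_1$ is independent, no two such literals are complementary. Hence $\Phi$ is satisfiable.

Conversely, given a satisfying assignment, color the true literals $u_1$ and the false ones $u_0$. In each clause choose a true literal, say the $j$th. Color the new vertices on its leg with the first $j$ of $u_0,u_2,u_1$. Color those on each other leg with the initial terms of $u_2,u_1,u_0$, and give the center the color $u_{3-j}$. All lists and edges are respected.

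To turn the sketch into a graph $G(\Phi)$, add the palette, replace each edge of the sketch by the path that defines $R$, and impose all lists by attaching trees. The end lists $A_0$ and $A_r$ of these paths need not be imposed. Indeed, by symmetry $R$ is a relation on $U\cap A_0\cap A_r$, and this list equals $U$ by minimality.

\begin{theorem}\label{thm:gadget}
Let $H$ be a nonbipartite core. Then $G(\Phi)$ is $H$-colorable if and only if $\Phi$ is satisfiable.
\end{theorem}

\subsection{The dichotomy}

Now let $H$ be a nonbipartite core that is also locally bipartite. We show that the graphs $G(\Phi)$ arising from Section~\ref{ss:test}, with given content $\nu$ and given $j=|J|$, can be marked so as to form a local family. We use one false vertex for $t_*$ and another for all padding.

Call a vertex \emph{global} if it belongs to the palette, or to the part of $G(\Phi)$ representing a variable $\sigma_E$, a false constant, or the clause $t_{\pi(*)}$. The number of global vertices is fixed. To each cell $x$ we assign the variable $v_x$ and the clauses (E) of the edges $(x,\alpha x)$ and $(x,\beta x)$. If $x$ is even, we also assign to it the variables $d_Q,t_Q$ and the clauses (D) and (T) of its four squares.

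We \emph{cut} a leg by removing the first edge of its path in $G(\Phi)$, the one incident with the vertex of the literal. The other end of that edge is the \emph{loose end} of the leg. Cut each leg whose literal is global, the leg of $[y]$ in each clause (E), and the leg of each literal $t_{\pi(\cdot)}$ in (T). Remove also the edges to the palette.

What then belongs to a cell $x$ is a tree. Each clause (E) hangs from $v_x$ by a single leg. The clause $\neg d_Q\vee v_x$ attaches $d_Q$ to $v_x$, and the other clauses (D) hang from $d_Q$. Finally, the clause (T) of $Q$ attaches $t_Q$ to $d_Q$. For $x\in X_g$ this tree is a copy of a fixed tree $T_g$, which we root at the literal $v_x$.

Give each global vertex a mark of its own. Mark every other vertex with three pieces of information: its \emph{name} as a vertex of $T_g$, the tile of its cell, and the set of sign pairs $(\epsilon,\delta)$ for which that cell has a square in $J$. The resulting marked graph satisfies the following conditions.
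\begin{enumerate}
\item Each global mark is used once and each name is used $M$ times. The tiles at the roots have content $\nu$, and their sets of sign pairs have total size $j$.
\item For each edge of each $T_g$, the edges between the vertices with its two names form a perfect matching. They join only vertices with the same tile and the same set of sign pairs.
\item For each class of frame edges, the edges between the loose ends of the legs $[y]$ and the vertices of the corresponding literals form a perfect matching. They join only vertices whose tiles fit in the appropriate direction.
\item The loose ends of the legs $t_{\pi(Q)}$, for $Q\in J\cup\{*\}$, are perfectly matched with the vertices $t_Q$, for $Q\in J\cup\{*\}$. Both sets can be recognized from the marks.
\item Every other pair of marks spans either all possible edges or none, as the construction prescribes.
\end{enumerate}
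These conditions define a local family.

Conversely, take any member of this family. The matchings in (2) are indexed by the edges of a tree, so following them from a root reaches exactly one vertex of each name in $T_g$. They therefore split the nonglobal vertices into disjoint copies of the trees $T_g$, each with a single tile and a single set of sign pairs. Take the roots as cells. The marks give $\tau$ and $J$, the matchings in (3) give $\alpha$ and $\beta$, and the matching in (4) gives $\pi$. The graph is $G(\Phi)$ for this triple.

All members of the family have the same number $N$ of vertices, and $N=O(K)$. A member on $[N]$ together with a numbering of its roots by $[K]$ is the same thing as a triple on $[K]$ together with a numbering of the vertices of its graph by $[N]$. By Theorem~\ref{thm:gadget}, the number of members on $[N]$ that are not $H$-colorable is therefore
\[
\frac{N!}{K!}\,\psi_j(\nu).
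\]
Theorem~\ref{thm:family} now shows that $\psi_j(\nu)$ reduces to $c_H$. By Theorems~\ref{thm:flat} and~\ref{thm:tiles}, so does every function in $\Pone$.

For an arbitrary loopless nonbipartite $H$, pass to a core, apply Theorem~\ref{thm:link}, and pass to a core again. The result is nonbipartite and locally bipartite, and its counting function reduces to $c_H$. So $c_H$ is $\Pone$-hard.

In the other direction, Toda and Watanabe \cite{TW} proved that a function counting the strings of polynomial length that satisfy a predicate in the polynomial hierarchy can be computed in polynomial time with one query to a function in $\#\mathsf P$. This applies to $c_H$. Encode $(n,m)$ as one unary number. The query is computed from this number in polynomial time, so its answer is a function in $\Pone$. Thus $c_H$ reduces to a function in $\Pone$.

The remaining graphs $H$ are easy. If $H$ has a loop, every graph is $H$-colorable. If $H$ has no edges, only edgeless graphs are. If $H$ is bipartite and has an edge, then $c_H=c_{K_2}$, which is given by \eqref{eq:bip}. This completes the proof of our main result.

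\begin{theorem}\label{thm:main}
Let $H$ be a fixed graph, and let $c_H(n,m)$ be the number of labeled $H$-colorable graphs with $n$ vertices and $m$ edges.
\begin{itemize}
\item[(a)] If $H$ is bipartite or has a loop, then $c_H(n,m)$ can be computed in time polynomial in $n$.
\item[(b)] Otherwise $c_H$ is $\Pone$-hard and reduces to a function in $\Pone$. In particular, it can be computed in time polynomial in $n$ if and only if every function in $\Pone$ can.
\end{itemize}
\end{theorem}

\subsection{Chromatic number and blocks}

Let $k\ge3$ and take $H=K_k$ in Section~\ref{ss:local}, so that $H'=K_3$. Every graph $\widehat G$ there contains $K_k$. The argument for \eqref{eq:link} therefore remains valid if the left side counts only graphs of chromatic number exactly $k$.

Next, a graph is $k$-colorable if and only if each of its components is, and also if and only if each of its blocks is. Let $P(x,y)$ and $B(x,y)$ be the exponential generating functions for connected $k$-colorable graphs and for $k$-colorable blocks, with $y$ recording edges. All $k$-colorable graphs are counted by $e^{P}$, and the block equation of Ford and Uhlenbeck \cite{FU} reads
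\[
P_x(x,y)=\exp B_x\bigl(xP_x(x,y),y\bigr),
\]
where the subscript denotes the derivative in the first variable. This equation gives the coefficients of $P$ from those of $B$ in polynomial time. Hence $c_{K_k}$ reduces to the coefficients of either series.

\begin{corollary}\label{cor:blocks}
For each fixed $k\ge3$, it is $\Pone$-hard to count each of the following by numbers of vertices and edges: labeled $k$-colorable graphs, labeled graphs of chromatic number $k$, labeled connected $k$-colorable graphs, and labeled $k$-colorable blocks.
\end{corollary}

\appendix

\section{Numerical results}

The reductions above involve numbers of vertices far too large to tabulate, but the congruence \eqref{eq:blobs} can be checked by hand in small cases. Its derivation uses only that $p$ is odd and that the sizes of the blobs are powers of $p$. A graph on at most five vertices is $3$-colorable unless it contains $K_4$, which gives Table~\ref{tab:small}. The totals agree with \cite[A084279]{OEIS}.

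\begin{table}[htb]
\centering
\caption{Labeled $3$-colorable graphs with $n$ vertices and $m$ edges}\label{tab:small}
\begin{tabular}{r|rrrrrrrrr|r}
$n\backslash m$&0&1&2&3&4&5&6&7&8&total\\\hline
3&1&3&3&1&&&&&&8\\
4&1&6&15&20&15&6&&&&63\\
5&1&10&45&120&210&252&205&100&15&958
\end{tabular}
\end{table}

Take $p=3$, with one blob of size $3$ and one or two single vertices. Since $C_3(y)-1\equiv y^3$, the congruence predicts that, modulo $3$,
\begin{align*}
C_4(y)&\equiv(1+y^3)+y^3=1+2y^3,\\
C_5(y)&\equiv(1+y)(1+y^3)^2+y^3(1+y)\equiv1+y+y^6+y^7.
\end{align*}
Both predictions match the table.

\end{document}
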